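\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Hypothesis}{Hypothesis}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\supT}{\sup_{t\in[0,T]}}

\title{A short proof of the small-mass limit for constrained wave equations with conservative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerrai and Xie proved that a system of stochastic damped wave equations, constrained to the unit sphere of $L^2(0,L)$ and driven by an energy-preserving Stratonovich noise, has a deterministic small-mass limit. We give a short and self-contained proof of their theorem. We test the equation with the inverse of the effective friction applied to the difference of two solutions, and find that the solutions form a Cauchy family as the mass vanishes. The argument needs neither tightness nor a change of probability space. It also gives a rate of convergence and, in weaker norms, covers all initial data of finite energy.
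\end{abstract}

\section{Introduction}

The Smoluchowski--Kramers approximation replaces a damped equation of second order in time, with small mass, by an equation of first order. For stochastic wave equations with constant friction it was justified by Cerrai and Freidlin \cite{CF}, and rates of convergence were recently obtained by Br\'ehier and Lei \cite{BL}. If the friction depends on the state \cite{CXi,CD,GV}, or if the solution is constrained to a sphere in $L^2$ \cite{BC}, the noise produces new terms in the limit. In those cases the usual method is to prove tightness and then identify the limit points.

This paper is about the system introduced by Cerrai and Xie in \cite{CX},
\begin{equation}\label{SPDE}
\left\{\begin{array}{l}
\mu\,\partial_t^2u_\mu+\mu\abs{\partial_tu_\mu}_H^2u_\mu
=\partial_x^2u_\mu+\abs{\partial_xu_\mu}_H^2u_\mu-\gamma\,\partial_tu_\mu
+\sqrt\mu\,(u_\mu\times\partial_tu_\mu)\circ\partial_tw,\\[6pt]
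u_\mu(0)=u_0,\qquad \partial_tu_\mu(0)=v_0,\qquad u_\mu(t,0)=u_\mu(t,L)=0.
\end{array}\right.
\end{equation}
The solution moves on the unit sphere of $H=L^2(0,L;\R^3)$, the constants $\mu$ and $\gamma$ are positive, and $w(t,x)$ is a scalar Wiener process, colored in space, with variance $t\varphi(x)$. The main theorem of \cite{CX} says that for data in $H^2\times H^1$, and for every $\delta<2$, the process $u_\mu$ converges in probability in $C([0,T];H^\delta)$ to the unique solution of
\begin{equation}\label{limit}
\left\{\begin{array}{l}
\displaystyle\partial_t\Big[\Big(\gamma+\frac12\varphi\abs{u}^2\Big)u\Big]
=\partial_x^2u+\abs{\partial_xu}_H^2u
+\frac{3\varphi}{2\gamma}\Big(\big[\partial_x^2u+\abs{\partial_xu}_H^2u\big]\cdot u\Big)u,\\[10pt]
u(0)=u_0,\qquad u(t,0)=u(t,L)=0.
\end{array}\right.
\end{equation}
The proof in \cite{CX}, which is the only one we know of, obtains tightness from an exponentially weighted $H^2$ estimate. It then rewrites \eqref{SPDE} in the shape of \eqref{limit}, with a remainder, passes to the limit term by term on a Skorokhod space, proves uniqueness for \eqref{limit} by a second weighted estimate, and concludes by the Gy\"ongy--Krylov argument.

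We compare two solutions of \eqref{SPDE} directly. In It\^o form the equation has a matrix friction $\Gamma(u)$, and \eqref{limit} is equivalent to
\[
\partial_tu=B(u):=\Gamma(u)^{-1}\big(\partial_x^2u+\abs{\partial_xu}_H^2u\big).
\]
In one space dimension $B$ satisfies a one-sided Lipschitz condition in $H$ on each ball of $H^1$, and the energy identity keeps all the $u_\mu$ in one deterministic ball. Testing \eqref{SPDE} with $\Gamma(u_\mu)^{-1}(u_\mu-u_\nu)$ and using Gronwall's lemma, we get $u_\mu-u_\nu=O(\sqrt\mu)$ for $\nu\leq\mu$. So one inequality for $B$ yields the convergence of $u_\mu$ together with existence and uniqueness for \eqref{limit}. A bound in $H^2$ is needed only at the very end, for interpolation. A first moment suffices there, and we obtain it without weights by estimating the velocity, rather than $\partial_xu_\mu$, in the supremum norm.

Several ingredients come from earlier work, although we prove them again here. The arguments for the constraint and the energy identity are those of \cite{BC,CX}. The cancellation of the top-order terms in the $H^2$ estimate, and the equivalence of \eqref{limit} with \eqref{friction} below, are in \cite{CX}. Multiplication by the inverse friction is a standard device in finite dimensions \cite{HMVW,BW}, and $\ip{\Gamma(u)^{-1}v,h}_H$, with $h$ fixed, is the first corrector in the perturbed test function method of Cerrai and Debussche \cite{CD}. Our inequality for $B$ is a local monotonicity condition of the kind used in \cite{LR}. Finally, a mean-square rate in the norm of \eqref{rate0} was proved in \cite{CX2} for a related wave map equation, whose effective friction is a constant scalar.

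Sections \ref{sec2} and \ref{sec3} contain the setting and the statements. Section \ref{sec4} treats well-posedness and Section \ref{sec5} the $H^2$ bound. The operator $B$ is studied in Section \ref{sec6}, and the limit is proved in Section \ref{sec7}.

\section{Notations and assumptions}\label{sec2}

A prime stands for $\partial_x$, $\abs{\cdot}$ for the Euclidean norm, and $\abs{\cdot}_\infty$ for the supremum norm on $[0,L]$. Let $A=\partial_x^2$, with domain $W^{2,2}\cap W^{1,2}_0$ in $H$, and let $H^\delta$, $\delta\in\R$, be the associated scale of Hilbert spaces, with norms $\abs{f}_{H^\delta}=\abs{(-A)^{\delta/2}f}_H$. In particular $H^1=W^{1,2}_0$ and $H^2=D(A)$, with norms $\abs{f'}_H$ and $\abs{f''}_H$.\footnote{In \cite{CX} the symbol $H^2$ is used both for $D(A)$ and for the closure of $C_0^\infty$ in $W^{2,2}$. The second space is contained in the first, so either reading of the assumption on $u_0$ is covered.} We write $\ip{\cdot,\cdot}$ for the duality between $H^{-1}$ and $H^1$, and set
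\[
\HH_k=H^{k+1}\times H^k,\qquad \HH=\HH_0,\qquad
\M=\big\{(u,v)\in H\times H:\ \abs{u}_H=1,\ \ip{u,v}_H=0\big\}.
\]
Every $f\in H^1$ satisfies $\abs{f}_\infty\leq\sqrt L\,\abs{f}_{H^1}$ and $\abs{f}_\infty^2\leq2\abs{f}_H\abs{f}_{H^1}$. By Young's inequality, the latter gives
\begin{equation}\label{agmon}
\abs{f}_\infty\abs{f}_{H^1}\leq\epsilon\abs{f}_{H^1}^2+c_\epsilon\abs{f}_H^2,\qquad \epsilon>0.
\end{equation}

The noise is $w(t,x)=\sum_i\xi_i(x)\beta_i(t)$, where the $\beta_i$ are independent real Brownian motions on a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\P)$. Our assumption is the one made in \cite{CX}.

\begin{Hypothesis}\label{H1}
Each $\xi_i$ is in $C^1([0,L])$, and the functions $\varphi:=\sum_i\xi_i^2$ and $\varphi_1:=\sum_i(\xi_i')^2$ are bounded.
\end{Hypothesis}

It follows that $\varphi$ is Lipschitz, since the series $\varphi'=2\sum_i\xi_i\xi_i'$ converges boundedly. For $u\in H^1$ we define a matrix-valued function $\Gamma(u)$ on $[0,L]$ by
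\[
\Gamma(u)v:=\gamma v-\tfrac12\varphi\,u\times(u\times v)
=\big(\gamma+\tfrac12\varphi\abs{u}^2\big)v-\tfrac12\varphi\,(u\cdot v)u.
\]
It is symmetric, and
\begin{equation}\label{Gamma}
\gamma I\leq\Gamma(u)\leq\big(\gamma+\tfrac12\varphi\abs{u}^2\big)I,\qquad \Gamma(u)u=\gamma u.
\end{equation}
The noise in \eqref{SPDE} acts only on the velocity $v$, and linearly, so the Stratonovich correction is $\frac12\sum_i\xi_i^2\,u\times(u\times v)$. Hence the It\^o form of \eqref{SPDE}, for $(u,v)=(u_\mu,v_\mu)$, is
\begin{equation}\label{Ito}
du=v\,dt,\qquad
\mu\,dv=\big[Au+\lambda u-\Gamma(u)v\big]dt+\sqrt\mu\sum_i b_i\times v\,d\beta_i,
\end{equation}
where
\[
\lambda:=\abs{u}_{H^1}^2-\mu\abs{v}_H^2,\qquad b_i:=\xi_iu.
\]

The letter $c$ denotes deterministic constants that may depend on $L$, $\gamma$, the noise and the initial data, but never on $\mu\in(0,1)$. Any further dependence is shown by a subscript.

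\section{Main results}\label{sec3}

Hypothesis \ref{H1} is in force throughout. We begin with the well-posedness result of \cite[Theorem 3.1]{CX}, whose proof is included to keep the paper self-contained.

\begin{Theorem}\label{thm-wp}
Let $\mu>0$ and $(u_0,v_0)\in\HH\cap\M$. Then \eqref{Ito} has a unique global mild solution $(u_\mu,v_\mu)$ that starts from $(u_0,v_0)$ and has continuous paths in $\HH$. Almost surely, for all $t\geq0$, it belongs to $\M$ and satisfies
\begin{equation}\label{energy}
\abs{u_\mu(t)}_{H^1}^2+\mu\abs{v_\mu(t)}_H^2+2\gamma\int_0^t\abs{v_\mu(s)}_H^2\,ds
=\abs{u_0}_{H^1}^2+\mu\abs{v_0}_H^2.
\end{equation}
\end{Theorem}

\begin{Definition}\label{def}
A solution of \eqref{limit} on $[0,T]$ is a function $u\in C([0,T];H^1)\cap L^2(0,T;H^2)$, with $\partial_tu\in L^2(0,T;H)$ and $u(0)=u_0$, that satisfies the equation in $H$ for a.e.\ $t$.
\end{Definition}

In \cite{CX} the equation is integrated in time. This is the same notion, because the map $a\mapsto(\gamma+\frac12\varphi(x)\abs{a}^2)a$ is injective on $\R^3$.

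\begin{Theorem}\label{main}
Let $(u_0,v_0)\in\HH\cap\M$ and $T>0$.
\begin{enumerate}
\item Problem \eqref{limit} has a unique solution $u$ on $[0,T]$, and for all $\mu\in(0,1)$
\begin{equation}\label{rate0}
\E\supT\abs{u_\mu(t)-u(t)}_H^2+\E\int_0^T\abs{u_\mu(t)-u(t)}_{H^1}^2\,dt\leq c_T\,\mu.
\end{equation}
\item If moreover $(u_0,v_0)\in\HH_1$, then for all $\delta\in[0,2)$ and $\mu\in(0,1)$
\begin{equation}\label{rate}
\E\,\abs{u_\mu-u}_{C([0,T];H^\delta)}\leq c_T\,\mu^{(2-\delta)/4}.
\end{equation}
In particular,
\begin{equation}\label{prob}
\lim_{\mu\to0}\P\big(\abs{u_\mu-u}_{C([0,T];H^\delta)}>\eta\big)=0,\qquad \delta<2,\quad \eta>0.
\end{equation}
\end{enumerate}
\end{Theorem}

Limit \eqref{prob} is the main result of Cerrai and Xie \cite[Theorem 3.2]{CX}.

\section{The well-posedness of the wave system}\label{sec4}

Fix $\mu>0$ and $k\in\{0,1\}$. The operator $(u,v)\mapsto(v,\mu^{-1}Au)$ generates a strongly continuous group on $\HH_k$. Multiplication by $\varphi$ is bounded on $H^k$, and
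\[
\abs{u\times v}_{H^k}\leq c\,\abs{u}_{H^1}\abs{v}_{H^k},\qquad
\sum_i\abs{\xi_if}_{H^k}^2\leq c\,\abs{f}_{H^k}^2.
\]
So the remaining drift and the Hilbert--Schmidt diffusion coefficient in \eqref{Ito} are continuous polynomials on $\HH_k$, and are Lipschitz on balls. We truncate them and apply the existence and uniqueness theorem for mild solutions with Lipschitz coefficients \cite[Chapter 7]{DZ}. For data in $\HH_k$ this gives a unique maximal mild solution $(u,v)$, continuous in $\HH_k$ up to a stopping time $\tau_k$, and unbounded in $\HH_k$ on $[0,\tau_k)$ if $\tau_k<\infty$. For data in $\HH_1$ the two solutions agree before $\tau_1$, by uniqueness.

By a \emph{test process} we mean an adapted process whose paths are continuous in $H^1$ and continuously differentiable in $H$. The position $u$ is an example.

\begin{Lemma}\label{lem-Ito}
For every test process $\psi$ we have, on $[0,\tau_0)$,
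\begin{equation}\label{weak}
\mu\,d\ip{v,\psi}_H=\big[\mu\ip{v,\partial_t\psi}_H-\ip{u',\psi'}_H+\ip{\lambda u-\Gamma(u)v,\psi}_H\big]dt
+\sqrt\mu\sum_i\ip{b_i\times v,\psi}_H\,d\beta_i.
\end{equation}
On $[0,\tau_k)$ the process $Z_k:=\abs{u}_{H^{k+1}}^2+\mu\abs{v}_{H^k}^2$ satisfies
\begin{equation}\label{dZ}
dZ_k=\big[2\lambda\ip{u,v}_{H^k}-2\gamma\abs{v}_{H^k}^2+J_k\big]dt
+2\sqrt\mu\sum_i\ip{v,b_i\times v}_{H^k}\,d\beta_i,
\end{equation}
where $J_k:=\sum_i\big(\ip{v,b_i\times(b_i\times v)}_{H^k}+\abs{b_i\times v}_{H^k}^2\big)$.
\end{Lemma}

\begin{proof}
The projection $P_n$ onto the first $n$ eigenspaces of $A$ commutes with the group. Thus $(P_nu,P_nv)$ is a finite-dimensional It\^o process, whose differential is obtained by applying $P_n$ to \eqref{Ito}. Apply It\^o's formula to $\ip{P_nv,\psi}_H$ and to $\abs{P_nu}_{H^{k+1}}^2+\mu\abs{P_nv}_{H^k}^2$. In the first case $\ip{AP_nu,\psi}_H=-\ip{(P_nu)',\psi'}_H$, and in the second the terms containing $A$ cancel. Now let $n\to\infty$, by dominated convergence for Lebesgue and stochastic integrals.
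\end{proof}

\subsection{Proof of Theorem \ref{thm-wp}}

Let $\vartheta=\abs{u}_H^2-1$, so that $\dot\vartheta=2\ip{u,v}_H$. Since $(b_i\times v)\cdot u=0$ and $\Gamma(u)u=\gamma u$, formula \eqref{weak} with $\psi=u$ becomes
\[
\mu\ddot\vartheta+\gamma\dot\vartheta=2\lambda\vartheta,\qquad \vartheta(0)=\dot\vartheta(0)=0.
\]
Along each path this is a linear equation with continuous coefficients. Hence $\vartheta=0$, and $(u,v)$ stays in $\M$. The map $v\mapsto b_i\times v$ is skew-symmetric in $H$, so for $k=0$ both $J_0$ and the stochastic term in \eqref{dZ} vanish. This gives \eqref{energy} on $[0,\tau_0)$, and therefore $\tau_0=\infty$. \qed

\section{Energy estimates}\label{sec5}

By \eqref{energy}, for every $\mu\in(0,1)$,
\begin{equation}\label{bound}
\sup_{t\geq0}\Big(\abs{u_\mu(t)}_{H^1}^2+\mu\abs{v_\mu(t)}_H^2\Big)+\int_0^\infty\abs{v_\mu(t)}_H^2\,dt\leq c,\qquad \P\text{-a.s.}
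\end{equation}
In particular $\abs{u_\mu}_\infty$ and $\abs{\lambda}$ are bounded by a deterministic constant. No other a priori estimate enters the first part of Theorem \ref{main}. The second part also uses the following one.

\begin{Lemma}\label{lem-H2}
If $(u_0,v_0)\in\HH_1\cap\M$ and $\mu\in(0,1)$, then $\tau_1=\infty$ almost surely, and
\[
\E\supT\abs{u_\mu(t)}_{H^2}\leq c_T,\qquad T>0.
\]
\end{Lemma}

\begin{proof}
We drop the index $\mu$. For $b=b_i$, the product rule and skew-symmetry give the pointwise relations
\begin{align*}
v'\cdot\big(b\times(b\times v)\big)'+\abs{(b\times v)'}^2
&=v'\cdot\big(b'\times(b\times v)\big)-(b\times v')\cdot(b\times v)'+\abs{(b\times v)'}^2\\
&=v'\cdot\big(b'\times(b\times v)\big)+(b'\times v)\cdot(b\times v)'\\
&\leq2\abs{b}\abs{b'}\abs{v}\abs{v'}+\abs{b'}^2\abs{v}^2.
\end{align*}
By Hypothesis \ref{H1} and \eqref{bound}, we have $\sum_i\abs{b_i}^2\leq c$ pointwise and $\sum_i\abs{b_i'}_H^2\leq c$. Summing over $i$, integrating, and using the Cauchy--Schwarz inequality, we find
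\[
J_1\leq c\,\abs{v}_\infty\abs{v}_{H^1}+c\,\abs{v}_\infty^2\leq c\,\abs{v}_\infty\abs{v}_{H^1}.
\]
In view of \eqref{agmon}, the drift of $Z_1$ in \eqref{dZ} is therefore at most
\[
c\,\abs{v}_{H^1}-2\gamma\abs{v}_{H^1}^2+c\,\abs{v}_\infty\abs{v}_{H^1}\leq c\,\big(1+\abs{v}_H^2\big),
\]
and by \eqref{bound} the integral of the right-hand side over $[0,T]$ is at most $c_T$.

For $r>0$ let $\sigma_r=\inf\{t<\tau_1:Z_1(t)\geq r^2\}$, with $\inf\emptyset=\infty$. Note that $\sigma_r<\tau_1$ whenever $\tau_1<\infty$. The stochastic integral in \eqref{dZ}, stopped at $\sigma_r$, has mean zero, so
\[
r^2\,\P(\sigma_r\leq T)\leq\E\,Z_1(T\wedge\sigma_r)\leq c_T.
\]
Letting $r\to\infty$ shows that $\tau_1>T$ almost surely. Finally,
\[
\E\supT Z_1(t)^{1/2}\leq1+\int_1^\infty\P(\sigma_r\leq T)\,dr\leq1+c_T.\qedhere
\]
\end{proof}

\section{The limiting equation}\label{sec6}

Let $Q(u):=\Gamma(u)^{-1}$. We have $Q(u)(x)=q(\varphi(x),u(x))$ for a smooth matrix-valued function $q$ on $[0,\infty)\times\R^3$, so that $Q(u)'=\partial_1q(\varphi,u)\varphi'+\partial_2q(\varphi,u)u'$. From these two formulas and \eqref{Gamma}, for $u,u_1,u_2$ in the ball of radius $R$ in $H^1$ we get
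\begin{equation}\label{Q}
\begin{gathered}
2\kappa_RI\leq Q(u)\leq\gamma^{-1}I,\qquad \abs{Q(u)'}_{L^2}\leq c_R,\\
\abs{Q(u_1)-Q(u_2)}_\infty\leq c_R\abs{u_1-u_2}_\infty,\qquad
\abs{Q(u_1)'-Q(u_2)'}_{L^2}\leq c_R\abs{u_1-u_2}_{H^1},
\end{gathered}
\end{equation}
with $\kappa_R>0$. We define $B:H^1\to H^{-1}$ by
\begin{equation}\label{B}
\ip{B(u),h}:=-\ip{u',(Q(u)h)'}_H+\abs{u}_{H^1}^2\ip{u,Q(u)h}_H,\qquad h\in H^1.
\end{equation}
This is the weak form of $Q(u)(u''+\abs{u}_{H^1}^2u)$.

\begin{Lemma}\label{lem-mono}
On the ball of radius $R$ in $H^1$, the map $B$ is Lipschitz and satisfies
\begin{equation}\label{mono}
\ip{B(u_1)-B(u_2),u_1-u_2}\leq-\kappa_R\abs{u_1-u_2}_{H^1}^2+c_R\abs{u_1-u_2}_H^2.
\end{equation}
\end{Lemma}

\begin{proof}
Put $e=u_1-u_2$ and $D=Q(u_1)-Q(u_2)$. As $Q(u)u=u/\gamma$, we have
\begin{align*}
\ip{B(u_1)-B(u_2),h}+\ip{e',Q(u_1)h'}_H
&=-\ip{e',Q(u_1)'h}_H-\ip{u_2',D'h+Dh'}_H\\
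&\quad+\gamma^{-1}\ip{\abs{u_1}_{H^1}^2u_1-\abs{u_2}_{H^1}^2u_2,h}_H.
\end{align*}
By \eqref{Q}, the right-hand side is bounded in absolute value by $c_R(\abs{e}_{H^1}\abs{h}_\infty+\abs{e}_\infty\abs{h}_{H^1})$. The Lipschitz property follows. For $h=e$ we obtain
\[
\ip{B(u_1)-B(u_2),e}\leq-2\kappa_R\abs{e}_{H^1}^2+c_R\abs{e}_\infty\abs{e}_{H^1},
\]
and \eqref{agmon} gives \eqref{mono}.
\end{proof}

\begin{Lemma}\label{lem-equiv}
A function $u\in L^\infty(0,T;H^1)\cap W^{1,2}(0,T;H)$ with $u(0)=u_0$ is a solution of \eqref{limit} if and only if $\partial_tu=B(u)$ in $H^{-1}$ for a.e.\ $t$. There is at most one solution.
\end{Lemma}

\begin{proof}
The map $h\mapsto Q(u(t))h$ is a bijection of $H^1$. So $\partial_tu=B(u)$ is equivalent to
\begin{equation}\label{friction}
\Gamma(u)\partial_tu=u''+\abs{u}_{H^1}^2u\quad\text{in }H^{-1}.
\end{equation}
This equation forces $u\in L^2(0,T;H^2)$. Then $u$ has all the regularity required in Definition \ref{def}, because $L^2(0,T;H^2)\cap W^{1,2}(0,T;H)\subset C([0,T];H^1)$, see \cite[Chapter 1, Theorem 3.1]{LM}.

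For a function with that regularity, let $S=I+\frac{3\varphi}{2\gamma}\,u\otimes u$. Since $u\cdot\Gamma(u)\partial_tu=\gamma\,u\cdot\partial_tu$, the left-hand side of \eqref{limit} equals
\[
\Gamma(u)\partial_tu+\tfrac32\varphi\,(u\cdot\partial_tu)u=S\,\Gamma(u)\partial_tu,
\]
while the right-hand side is $S(u''+\abs{u}_{H^1}^2u)$. The matrix $S\geq I$ is invertible, so \eqref{limit} and \eqref{friction} are equivalent.

If $u_1$ and $u_2$ are two solutions, \eqref{mono} gives $\frac{d}{dt}\abs{u_1-u_2}_H^2\leq2c_R\abs{u_1-u_2}_H^2$ for some $R$, and hence $u_1=u_2$.
\end{proof}

\section{Proof of the small-mass limit}\label{sec7}

Throughout this section $(u_0,v_0)\in\HH\cap\M$ and $T>0$ are fixed.

\subsection{An identity for the remainder}

For a test process $h$, we measure the failure of $u_\mu$ to solve the limiting equation by
\[
R_\mu^h(t):=\int_0^t\ip{\partial_tu_\mu(s)-B(u_\mu(s)),h(s)}\,ds.
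\]

\begin{Lemma}\label{lem-rem}
Suppose that $\supT\abs{h(t)}_\infty^2+\int_0^T\abs{\partial_th}_H^2\,dt\leq N$ almost surely, for some constant $N$. Then for all $\mu\in(0,1)$
\[
\E\supT\abs{R_\mu^h(t)}\leq c_N\,\mu+c\,\sqrt\mu\,\Big(\E\supT\abs{h(t)}_H^2\Big)^{1/2}.
\]
\end{Lemma}

\begin{proof}
Write $(u,v)=(u_\mu,v_\mu)$. The process $\psi=Q(u)h$ is again a test process, with $\partial_t\psi=(\partial_2q(\varphi,u)v)h+Q(u)\partial_th$. Thus
\[
\abs{\psi}_H\leq c\,\abs{h}_H,\qquad \abs{\partial_t\psi}_H\leq c\,\big(\abs{v}_H\abs{h}_\infty+\abs{\partial_th}_H\big).
\]
We insert $\psi$ in \eqref{weak}. Since $\ip{\Gamma(u)v,\psi}_H=\ip{\partial_tu,h}_H$, the definitions of $\lambda$ and $B$ give
\[
R_\mu^h(t)=-\mu\ip{v,\psi}_H\Big|_0^t
+\mu\int_0^t\Big(\ip{v,\partial_t\psi}_H-\abs{v}_H^2\ip{u,\psi}_H\Big)ds
+\sqrt\mu\sum_i\int_0^t\ip{b_i\times v,\psi}_H\,d\beta_i.
\]
All three terms are controlled by \eqref{bound}. The first is bounded by $c\sqrt\mu\,\supT\abs{h(t)}_H$. The second is bounded by $c_N\,\mu\int_0^T(\abs{v}_H^2+\abs{\partial_th}_H^2)\,ds\leq c_N\,\mu$. The third has quadratic variation at most
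\[
c\,\mu\int_0^T\abs{v}_H^2\abs{h}_H^2\,ds\leq c\,\mu\supT\abs{h(t)}_H^2,
\]
and Doob's $L^2$ inequality completes the proof.
\end{proof}

\subsection{The Cauchy property}

Let $X_T$ be the Banach space $C([0,T];H)\cap L^2(0,T;H^1)$, with norm given by
\[
\norm{f}_{X_T}^2=\supT\abs{f(t)}_H^2+\int_0^T\abs{f(t)}_{H^1}^2\,dt.
\]

\begin{Proposition}\label{cauchy}
If $0<\nu\leq\mu<1$, then $\E\norm{u_\mu-u_\nu}_{X_T}^2\leq c_T\,\mu$.
\end{Proposition}

\begin{proof}
Both solutions are adapted to $\{\mathcal F_t\}$, so $h=u_\mu-u_\nu$ is a test process. By \eqref{bound}, it satisfies the assumption of Lemma \ref{lem-rem} with $N$ independent of $\mu$ and $\nu$, and $m:=\E\norm{h}_{X_T}^2$ is finite. As $h(0)=0$,
\[
\frac12\abs{h(t)}_H^2=\int_0^t\ip{B(u_\mu)-B(u_\nu),h}\,ds+R_\mu^h(t)-R_\nu^h(t).
\]
We use \eqref{mono}, with the deterministic radius provided by \eqref{bound}, and apply Gronwall's lemma along each path. This yields
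\[
\norm{h}_{X_T}^2\leq c_T\supT\big(\abs{R_\mu^h(t)}+\abs{R_\nu^h(t)}\big).
\]
Taking expectations, we get $m\leq c_T(\mu+\sqrt{\mu m})$ from Lemma \ref{lem-rem}. Hence $m\leq c_T\,\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Part 1.} By Proposition \ref{cauchy}, as $\mu\to0$ the family $u_\mu$ has a limit $u$ in $L^2(\Omega;X_T)$, and letting $\nu\to0$ gives \eqref{rate0}. It remains to identify $u$. Choose $\mu_n\to0$ such that $u_{\mu_n}\to u$ in $X_T$ almost surely. By \eqref{bound} and the lower semicontinuity of norms, almost surely $\supT\abs{u(t)}_{H^1}\leq c$ and $u\in W^{1,2}(0,T;H)$.

Fix $h\in H^1$, regarded as a constant test process. Since $B$ is Lipschitz on balls, almost surely $R^h_{\mu_n}(t)$ converges, uniformly on $[0,T]$, to
\[
\ip{u(t)-u_0,h}_H-\int_0^t\ip{B(u(s)),h}\,ds.
\]
By Lemma \ref{lem-rem} this limit is zero. Letting $h$ run through a countable dense subset of $H^1$, we see that almost every path of $u$ satisfies $u(0)=u_0$ and $\partial_tu=B(u)$. By Lemma \ref{lem-equiv}, problem \eqref{limit} has exactly one solution, and $u$ coincides with it almost surely.

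\medskip

\noindent\emph{Part 2.} Let $(u_0,v_0)\in\HH_1\cap\M$. Lower semicontinuity, Fatou's lemma and Lemma \ref{lem-H2} give $\supT\abs{u(t)}_{H^2}\leq c_T$. For $\delta\in[0,2)$ we have the interpolation inequality $\abs{f}_{H^\delta}\leq\abs{f}_H^{1-\delta/2}\abs{f}_{H^2}^{\delta/2}$. It shows that $u\in C([0,T];H^\delta)$ and, together with H\"older's inequality, \eqref{rate0} and Lemma \ref{lem-H2}, that
\[
\E\supT\abs{u_\mu-u}_{H^\delta}
\leq\Big(\E\supT\abs{u_\mu-u}_H\Big)^{1-\delta/2}\Big(\E\supT\abs{u_\mu-u}_{H^2}\Big)^{\delta/2}
\leq c_T\,\mu^{(2-\delta)/4}.
\]
This is \eqref{rate}. Markov's inequality gives \eqref{prob} for $\delta\in[0,2)$, and the case $\delta<0$ follows from the embedding $H\subset H^\delta$. \qed

\end{document}
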